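\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\K{\mathbb{K}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Dc{\mathcal{D}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Jc{\mathcal{J}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\eps{\varepsilon}
\def\om{\omega}
\def\taub{\pmb{\tau}}
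\def\1{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{A sharp dimension-free convergence rate for mean field optimal stopping
with non-Markov dynamics and common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the value of the $N$-player optimal stopping problem with
path-dependent dynamics and common noise lies within $C/\sqrt N$ of the mean
field value. The players interact in the drift, in both volatilities and in the
reward, through a Lipschitz kernel on the paths of the active players and through
smooth Hilbert-valued statistics of the whole population. The coefficients are
bounded and Lipschitz. We assume no ellipticity, no convexity and no regularity
of the value function, and $C$ does not depend on any dimension. The rate cannot
be improved, even for smooth data. The result is specific to stopping: we
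construct a drift control problem with common noise, coupled through only two
statistics, whose error is at least a negative power of $\log N$.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60G40, 49N80, 60K35, 93E20

\section{Introduction}

The subject of this paper is the mean field optimal stopping problem with common
noise of He \cite{He}. On a finite horizon $[0,T]$, a planner picks a stopping
time $\tau$, and the state of a representative player solves
\begin{equation}\label{eq:intro}
 dX^\tau_t=\1_{\{t<\tau\}}\Big(b(t,X^\tau,Z_t)\,dt+\sigma(t,X^\tau,Z_t)\,dW_t
 +\sigma_0(t,X^\tau,Z_t)\,dB_t\Big).
\end{equation}
Here $W$ is the individual noise, $B$ is the common noise, and the coefficients
may depend on the whole past of $X^\tau$. The field $Z$ carries the interaction.
With $\mu$ the conditional law of $(X^\tau,\tau)$ given $B$, we take
\[
 Z_t=m_t(\mu)+\int\1_{\{t<\theta\}}k(t,X^\tau,y)\,\mu(dy,d\theta),\qquad
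 m_t(\mu)=\int\Phi(t\wedge\theta,y_{t\wedge\theta})\,\mu(dy,d\theta),
\]
where $k$ and $\Phi$ have values in a Hilbert space. The value of the problem is
\[
 V_S=\sup_\tau\E\bigg[\int_0^\tau f(t,X^\tau,Z_t)\,dt+g\big(m_T(\mu)\big)\bigg].
\]
In the $N$-player problem, with value $V^N_S$, the measure $\mu$ is replaced by
the empirical measure of $N$ players. The planner then observes all their noises
and selects $N$ stopping times.

Talbi, Touzi and Zhang \cite{TTZ1,TTZ2,TTZ3} developed the theory without common
noise and proved that $V^N_S\to V_S$. He \cite{He} established the convergence
for non-Markov dynamics with common noise, by the compactness method of Lacker
\cite{Lacker} and Djete, Possama\"i and Tan \cite{DPT}, and raised the question
of its rate. Further limit theorems are due to Cardaliaguet, Jackson and
Souganidis \cite{CJS} and to Bayraktar, Ekren and He \cite{BEH}. These results
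are qualitative.

When there is nothing to optimize, the benchmark is the theorem of McKean and
Sznitman \cite{Sznitman}: a bounded Lipschitz kernel gives the rate $N^{-1/2}$
in every dimension, however degenerate the noise. It is natural to ask whether
this rate survives optimization. For diffusive mean field control without
convexity, an algebraic rate was obtained by Cardaliaguet, Daudin, Jackson and
Souganidis \cite{CDJS}. Daudin, Delarue and Jackson \cite{DDJ} reached $N^{-1/2}$
for Markov data that are regular in a negative Sobolev norm, with constant
nondegenerate volatility and no common noise. Cecchin, Daudin, Jackson and Martini
\cite{CDJM} allowed degenerate volatility and additive common noise. They explain
that the value function then loses the regularity used in \cite{DDJ}, and their
exponents deteriorate with the dimension. Munoz \cite{Munoz} found the optimal,
dimension-dependent, exponents for Wasserstein-Lipschitz costs, with constant
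nondegenerate volatility. For path-dependent models, Bouchard and Tan \cite{BT}
give a rate in terms of Wasserstein distances when all players share one control.
These methods do not cover \eqref{eq:intro}, where each individual decision
switches off both volatilities.

Our main result is that the McKean--Sznitman rate does survive optimal stopping:
\[
 |V^N_S-V_S|\le C/\sqrt N,
\]
where $C$ depends only on $T$ and on the bounds and Lipschitz constants of the
data. We show that this rate is optimal. We also show that the corresponding
statement for control with common noise is false, and that no algebraic rate
holds there.

The difficulty is the upper bound on $V^N_S$. The $N$ stopping times may be
correlated in any way, so the law of large numbers is not available. We give each
player an independent twin, called a ghost, and let random signs decide which of
the two is real. A matching lemma on the discrete cube then stops the ghosts,
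without anticipation, so that the difference between the two populations remains
subgaussian in the signs. This is the step that needs stopping. It remains to deal
with the fact that the paths themselves depend on the signs, through the field. We
approximate the field by filtering it from noisy observations of increasing
accuracy, and we chain along these filters. The filtering errors turn out to be
bounded by the same chaining sum that they control. This closes the estimate
with no logarithmic loss.

Section \ref{sec:form} formulates the problems and Section \ref{sec:main} states
the results. Section \ref{sec:proofs} contains four subsections of preparation,
followed by the proofs of the theorems.

\section{Mean field optimal stopping problem: formulations}\label{sec:form}

Fix $T>0$, integers $n,d\ge1$ and $\ell\ge0$, and a separable Hilbert space $H$.
Let $\Cc^n:=C([0,T],\R^n)$ and $\|x\|_t:=\sup_{t'\le t}|x_{t'}|$. We write $\Pc(E)$
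for the set of probability measures on $E$, and $\Lc(Y|\Gc)$ for a conditional law.
Matrices carry the Euclidean (Frobenius) norm. For a function $h$ on $[0,T]$ with
values in a Hilbert space, $|h|_2:=(\int_0^T|h_t|^2dt)^{1/2}$. The data are Borel maps
\begin{gather*}
 (b,\sigma,\sigma_0,f):[0,T]\times\Cc^n\times H\to
 \R^n\times\R^{n\times d}\times\R^{n\times\ell}\times\R,\\
 k:[0,T]\times\Cc^n\times\Cc^n\to H,\qquad \Phi:[0,T]\times\R^n\to H,\qquad g:H\to\R.
\end{gather*}

\begin{assumption}\label{ass}
There is a constant $L$ with the following properties.
\begin{enumerate}[(i)]
\item The function $g$ is $L$-Lipschitz. The maps $h:=(b,\sigma,\sigma_0,f)$ and $k$
are bounded by $L$, and
\begin{align*}
 |h(t,x,z)-h(t,x',z')|&\le L\big(\|x-x'\|_t+|z-z'|\big),\\
 |k(t,x,y)-k(t,x',y')|&\le L\big(\|x-x'\|_t+\|y-y'\|_t\big).
\end{align*}
\item The map $\Phi$ is of class $C^{1,2}$. In operator norm, $\Phi$,
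$\partial_t\Phi$, $D\Phi$ and $D^2\Phi$ are bounded by $L$ and are $L$-Lipschitz in
the space variable.
\end{enumerate}
\end{assumption}

For $\mu\in\Pc(\Cc^n\times[0,T])$ and $x\in\Cc^n$, set
\[
 m_t(\mu):=\int\Phi(t\wedge\theta,y_{t\wedge\theta})\,\mu(dy,d\theta),\qquad
 z_t(x,\mu):=m_t(\mu)+\int\1_{\{t<\theta\}}k(t,x,y)\,\mu(dy,d\theta).
\]
If $\mu=\Lc(Y,\theta)$ and $\mu'=\Lc(Y',\theta)$ with the same $\theta$, then
\begin{equation}\label{eq:lip}
\begin{split}
 |m_t(\mu)-m_t(\mu')|&\le L\,\E\|Y-Y'\|_t,\\
 |z_t(x,\mu)-z_t(x',\mu')|&\le L\|x-x'\|_t+2L\,\E\|Y-Y'\|_t .
\end{split}
\end{equation}
Since $m$ and $z$ ignore the path $y$ after time $\theta$, we may let every path
continue after it has been stopped. We say that $X$ is \emph{driven by $W$ in the
field $Z$} if
\begin{equation}\label{eq:sde}
 dX_t=b(t,X,Z_t)\,dt+\sigma(t,X,Z_t)\,dW_t+\sigma_0(t,X,Z_t)\,dB_t .
\end{equation}
The process in \eqref{eq:intro} is then $X^\tau=X_{\cdot\wedge\tau}$. By
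\eqref{eq:lip} and Picard iteration, all the equations below have unique strong
solutions.

\begin{remark}\label{rem:ex}
The following interactions are covered. They can be combined by taking direct sums
of Hilbert spaces.

\noindent (i) With $\Phi=0$, one obtains McKean's pairwise interaction among the
players who have not stopped, for an arbitrary bounded Lipschitz kernel on path space.

\noindent (ii) Take $H=H^{-\lambda}(\R^{1+n})$ with $\lambda>(n+7)/2$, and
$\Phi(t,x)=\delta_{(t,x)}$. One obtains all data that are Lipschitz for the
$H^{-\lambda}$ norm of the conditional law of $(t\wedge\tau,X_{t\wedge\tau})$. This
is the type of norm used in \cite{DDJ}. Through $g(m)=\langle m,\Gamma(m)\rangle$, it
includes exit rewards $\Gamma(m_T(\mu))(\tau,X_\tau)$ with
$\Gamma:H^{-\lambda}\to H^\lambda$ bounded and Lipschitz.

\noindent (iii) One may take for $\Phi$ finitely many smooth bounded test functions,
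or the feature map of a Gaussian kernel. In the second case the bounds on $\Phi$ do
not depend on $n$.
\end{remark}

\subsection{Strong and randomized formulations of the mean field problem}

\begin{definition}\label{def:rule}
Let $\nu\in\Pc(\R^n)$. A randomized rule associated with $\nu$ consists of
\begin{enumerate}[(i)]
\item four independent random elements $B$, $U^0$, $W$ and $(X_0,U)$, where $B$ and
$W$ are Brownian motions of dimensions $\ell$ and $d$, $\Lc(X_0)=\nu$, and $U^0,U$
take values in Polish spaces;
\item a $[0,T]$-valued stopping time $\tau$ of the augmentation of the filtration
$\sigma(U^0,U,X_0,W_{\cdot\wedge t},B_{\cdot\wedge t})$.
\end{enumerate}
The rule is strong if $U^0$ and $U$ are constant.
\end{definition}

Thus $U^0$ is a public randomization and $U$ a private one. The state $X$ of the rule
starts at $X_0$ and is driven by $W$ in the field $Z=z(X,\mu)$, where
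$\mu:=\Lc(X,\tau\,|\,B,U^0)$. We define
\[
 J(\tau):=\E\bigg[\int_0^\tau f(t,X,Z_t)\,dt+g\big(m_T(\mu)\big)\bigg],\qquad
 V_S(\nu):=\sup\{J(\tau):\ \tau\text{ strong}\}.
\]

\subsection{The large population problem}

Let $\nu_1,\dots,\nu_N\in\Pc(\R^n)$. Take independent $X^1_0,\dots,X^N_0$,
$W^1,\dots,W^N$ and $B$, with $\Lc(X^i_0)=\nu_i$. A \emph{strategy}
$\taub=(\tau^1,\dots,\tau^N)$ is a family of $[0,T]$-valued stopping times of the
augmented filtration generated by all these variables. The state $X^i$ starts at
$X^i_0$ and is driven by $W^i$ in the field
\[
 Z^i:=z(X^i,\mu^N),\qquad\text{where}\quad \mu^N:=\frac1N\sum_{i=1}^N\delta_{(X^i,\tau^i)}.
\]
The reward and the value are
\[
 J_N(\taub):=\E\bigg[\frac1N\sum_{i=1}^N\int_0^{\tau^i}f(t,X^i,Z^i_t)\,dt
 +g\big(m_T(\mu^N)\big)\bigg],\qquad
 V^N_S(\nu_1,\dots,\nu_N):=\sup_{\taub}J_N(\taub).
\]

\section{Main results}\label{sec:main}

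\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, there is a constant $C$, depending only on $L$ and $T$,
such that the following holds for all $N\ge1$ and $\nu_1,\dots,\nu_N\in\Pc(\R^n)$,
with $\nu:=\frac1N\sum_i\nu_i$.
\begin{enumerate}[(i)]
\item For every strategy $\taub$ there is, on an extension of its probability space,
a randomized rule $\tau$ associated with $\nu$, with the same common noise, such that
\begin{equation}\label{eq:main}
 |J_N(\taub)-J(\tau)|+\sup_{t\le T}\E\big|m_t(\mu^N)-m_t(\mu)\big|\le\frac C{\sqrt N}.
\end{equation}
\item For every strong rule $\tau=\varphi(X_0,W,B)$ associated with $\nu$, the strategy
$\tau^i:=\varphi(X^i_0,W^i,B)$ satisfies \eqref{eq:main}.
\item The values satisfy
\[
 \big|V^N_S(\nu_1,\dots,\nu_N)-V_S(\nu)\big|\le\frac C{\sqrt N}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
There are $C^\infty$ data satisfying Assumption \ref{ass}, with $n=1$ and $X=W$, and a
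constant $c>0$, such that $V^N_S-V_S\ge c/\sqrt N$ for all $N$. There are also data
satisfying Assumption \ref{ass} such that $V^N_S-V_S\le-c/\sqrt N$ for all $N$.
\end{theorem}

The last theorem concerns control. Let $d=\ell=1$. For a $\{0,1\}$-valued progressive
control $\alpha$, put $A_t:=\int_0^t\alpha_{t'}dt'$. Given
$\psi:C([0,2],\R^3)\to\R^2$, let
\[
 V_{\rm c}:=\sup_\alpha\E\Big|\E\big[\psi(W,B,A)\,\big|\,B\big]\Big|^2,\qquad
 V^N_{\rm c}:=\sup_{\alpha^1,\dots,\alpha^N}\E\bigg|\frac1N\sum_{i=1}^N\psi(W^i,B,A^i)\bigg|^2,
\]
where $\alpha$ is adapted to $(W,B)$ and the $\alpha^i$ are adapted to
$(W^1,\dots,W^N,B)$. This is a drift control problem on $[0,3]$ for the state
$(W,B,A,Y)\in\R^5$, with $dY_t=\1_{\{t\ge2\}}\psi(W,B,A)\,dt$. Its dynamics contain no
interaction, and its reward is a smooth function of the mean of $Y_3$.

\begin{theorem}\label{thm:control}
There are a bounded Lipschitz map $\psi$ and a constant $c>0$ such that
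$V^N_{\rm c}-V_{\rm c}\ge c\,(\log N)^{-21}$ for all large $N$.
\end{theorem}

\begin{remark}
(i) Theorem \ref{thm:main} turns a nearly optimal strategy into a nearly optimal mean
field rule with almost the same statistics, and conversely. No uniqueness or stability
of optimizers is needed. The $\nu_i$ may be Dirac masses, so for Markov data the
estimate is uniform over initial times and initial configurations.

\noindent (ii) In \cite{He} the dependence on the measure is only restricted through
Wasserstein distances. No dimension-free rate is possible in that generality. Indeed,
take frozen dynamics, $\nu$ uniform on $[0,1]^n$, and as reward the Wasserstein distance
from the law of the state to $\nu$. The error is then at least of order $N^{-1/n}$.

\noindent (iii) Assumption \ref{ass} requires bounded coefficients. It also requires that
the state at which a player stopped enter only through the smooth map $\Phi$. We do not
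know whether the rate persists when $\Phi$ is merely Lipschitz.

\noindent (iv) With frozen dynamics, the model contains the problem of estimating the
maximum cut of a dense graph from $N$ sampled vertices. The classical error bound there
is of order $N^{-1/4}$ up to a logarithm \cite{AFKK}, and the optimal sample size is the
subject of the recent work of Bender and Krauthgamer \cite{BK}. We claim no novelty for
this static case.

\noindent (v) The proofs borrow several ideas. Munoz \cite{Munoz} builds, by other means,
a mean field competitor from an $N$-player control and then freezes the individual
noises. Lemma \ref{lem:match} is a dual form of the contraction principle of Ledoux and
Talagrand \cite[Theorem 4.12]{LT}. Chaining with mutual information goes back to Asadi,
Abbe and Verd\'u \cite{AAV}. Lemma \ref{lem:area} adapts Zadik's proof of the majorizing
measure theorem \cite{Zadik}; see also Liu \cite{Liu} and Pathak and Zhivotovskiy
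\cite{PZ}. Theorem \ref{thm:control} encodes a variant of the sum-check protocol of Lund,
Fortnow, Karloff and Nisan \cite{LFKN}, in the spirit of \cite{CTY}.
\end{remark}

\section{Proofs}\label{sec:proofs}

Until the end of the proof of Theorem \ref{thm:main}, Assumption \ref{ass} is in force
and $C$ denotes constants that depend only on $L$ and $T$. Recall that the constants in
the Burkholder--Davis--Gundy (BDG) inequalities for Hilbert-valued martingales are universal.

We may and do assume that $f=0$. To see this, add the coordinate
$x^{n+1}_t=\int_0^tf\,dt'$ to the state. Replace $H$ by $H\oplus\R$, $\Phi$ by
$(\Phi,\chi(x^{n+1}))$ and $g$ by $(z,z')\mapsto g(z)+z'$, where $\chi$ is smooth,
compactly supported, and equal to the identity on $[-LT,LT]$. With $f=0$, the first term
in \eqref{eq:main} is at most $L$ times the second, so only the second has to be estimated.

\subsection{Stability and removal of the randomization}

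\begin{lemma}\label{lem:stab}
Let $t_0\in[0,T]$. Suppose that on $[t_0,T]$, and in a common filtration, $X$ and $X'$
are driven by the same $W$ in the fields $Z$ and $Z'$. Suppose that, for some
$\sigma$-field $\Gc$ and some measurable process $\eta\ge0$,
\[
 |Z_t-Z'_t|\le2L\big(\|X-X'\|_t+\E\big[\|X-X'\|_t\,\big|\,\Gc\big]\big)+\eta_t,\qquad t\ge t_0 .
\]
Then $\E\|X-X'\|_T\le C\big(\E\|X-X'\|_{t_0}+\E|\eta|_2\big)$.
\end{lemma}

\begin{proof}
Let $D(t):=\E\|X-X'\|_t$. If $D(t_0)$ is finite then so is $D(T)$, because the
coefficients are bounded. For $t_0\le t\le t+h\le T$, the BDG inequality in $L^1$ gives
\begin{align*}
 D(t+h)&\le D(t)+C\,\E\bigg(\int_t^{t+h}\big(\|X-X'\|_{t'}+|Z_{t'}-Z'_{t'}|\big)^2dt'\bigg)^{1/2}\\
 &\le D(t)+C\sqrt h\,D(t+h)+C\,\E|\eta|_2 .
\end{align*}
Choose $h$ with $C\sqrt h\le1/2$ and iterate.
\end{proof}

The lemma also applies to $N$-player systems. Add at time $0$ an independent uniform
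index $\iota\in\{1,\dots,N\}$. Then $W^\iota$ is a Brownian motion, and
$\mu^N=\Lc(X^\iota,\tau^\iota|\Gc)$, where $\Gc$ is generated by all the variables except
$\iota$.

\begin{lemma}\label{lem:grid}
Let $\taub$ be a strategy, and let $\taub_h$ be obtained by rounding each $\tau^i$ up to
a grid of $[0,T]$ of mesh $h$. The corresponding empirical measures satisfy
$\sup_t\E|m_t(\mu^N)-m_t(\mu^N_h)|\le C\sqrt h$.
\end{lemma}

\begin{proof}
Keep the paths $X^i$ and replace $\tau^i$ by $\tau^i_h$. Then $m_t(\mu^N)$ changes by at most
\[
 \eta':=\frac LN\sum_i\Big(h+\sup_{\tau^i\le t\le\tau^i_h}|X^i_t-X^i_{\tau^i}|\Big),
\]
and $z_t(x,\mu^N)$ changes by at most
$\eta_t:=\eta'+\frac LN\sum_i\1_{\{\tau^i\le t<\tau^i_h\}}$. We have
$\E\eta'+\E|\eta|_2\le C\sqrt h$. The claim follows from \eqref{eq:lip} and Lemma \ref{lem:stab}.
\end{proof}

The next lemma is the counterpart of the equivalence of formulations in \cite{He}. As
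there, the randomization is extracted from an initial piece of Brownian motion.

\begin{lemma}\label{lem:pure}
Every randomized rule $\tau$ associated with $\nu$ satisfies $J(\tau)\le V_S(\nu)$.
\end{lemma}

\begin{proof}
For almost every value of $U^0$, freezing $U^0$ at that value gives a randomized rule
together with its state, and $J(\tau)$ is the average of the rewards of these rules. So
we may take $U^0$ constant. Writing $U$ as a function of $X_0$ and of an independent
uniform variable, we may also take $U$ uniform on $[0,1]$ and independent of $X_0$.

Work on a space that carries only $(X_0,W,B)$, and let $0<h<T$. The law of
$W_{\cdot\wedge h}$ has no atoms. Hence some Borel function $(U,w)$ of $W_{\cdot\wedge h}$
consists of a uniform variable and an independent Brownian path on $[0,h]$. Put
$W'_t:=w_{t\wedge h}+W_{t\vee h}-W_h$, and let $(X',\tau',\mu')$ be the copy of the given
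rule built from $(X_0,U,W',B)$. Then $\tau'\vee h$ is a strong rule. Let $X$ be its state
and $\mu$ its conditional law.

On $[h,T]$, both $X$ and $X'$ are driven by $W$, and $\E\|X-X'\|_h\le C\sqrt h$. For
$t\ge h$, replacing $\tau'$ by $\tau'\vee h$ in $\mu'$ changes $m_t(\mu')$ and
$z_t(x,\mu')$ by at most $\eta:=L\,\E[h+2\|X'-X_0\|_h\,|\,B]$, and $\E\eta\le C\sqrt h$.
By \eqref{eq:lip} and Lemma \ref{lem:stab}, $\E|m_T(\mu)-m_T(\mu')|\le C\sqrt h$. Therefore
$J(\tau)\le V_S(\nu)+C\sqrt h$, and we let $h\to0$.
\end{proof}

\subsection{A matching lemma on the discrete cube}

Let $S:=\{-1,1\}^N$, and let $\eps$ be uniform on $S$. Let $\Bc$ be the convex hull of the
bijections of $S$, taken in the vector space of maps $S\to\R^N$. For such maps,
inequalities and positive and negative parts are understood entry by entry, and
$\langle\xi,u\rangle:=\sum_{s\in S}\xi(s)\cdot u(s)$.

The next lemma says that any reduction of the positive part of an element of $\Bc$ can be
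compensated by a reduction of its negative part.

\begin{lemma}\label{lem:match}
Let $\xi\in\Bc$ and $0\le p\le\xi^+$. There is a map $q$ with $0\le q\le\xi^-$ and
$p-q\in\Bc$.
\end{lemma}

\begin{proof}
Let $\mathsf h(u):=\max_\pi\langle\pi,u\rangle$, the maximum being over bijections of $S$.
This is the support function of $\Bc$. We first show that $\mathsf h(u^+)\le\mathsf h(u)$.

It suffices to treat the map $v$ obtained from $u$ by replacing one coordinate $u_i$ by
$u_i^+$. Let $\pi$ attain $\mathsf h(v)$. Split $S$ into pairs $(s,s')$ such that $\pi(s)$
and $\pi(s')$ differ only in coordinate $i$, with $\pi_i(s)=1$. In such a pair, coordinate
$i$ contributes
\[
 u_i(s)^+-u_i(s')^+\le|u_i(s)-u_i(s')|
\]
to $\langle\pi,v\rangle$. Define $\pi'$ by exchanging $\pi(s)$ and $\pi(s')$ whenever
$u_i(s)<u_i(s')$. This does not affect the other coordinates, so
$\langle\pi,v\rangle\le\langle\pi',u\rangle\le\mathsf h(u)$.

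Now suppose that the compact convex set $\{p-q:0\le q\le\xi^-\}$ does not meet $\Bc$. By
separation, there is $u$ with
\[
 \mathsf h(u)<\min_{0\le q\le\xi^-}\langle p-q,u\rangle
 =\langle p,u\rangle-\langle\xi^-,u^+\rangle\le\langle\xi,u^+\rangle\le\mathsf h(u^+).
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:subg}
Let $\xi\in\Bc$, and let $h_1,\dots,h_N$ be vectors in a Hilbert space with
$\sum_i|h_i|^2=1$. Then $\E\exp\big(\frac14|\sum_i\xi_i(\eps)h_i|^2\big)\le\sqrt2$.
\end{lemma}

\begin{proof}
By convexity we may take $\xi(\eps)=\eps$. Let $\gamma$ be an independent standard Gaussian
vector in the span of the $h_i$. The expectation equals
$\E\exp(\sum_i\eps_i\langle\gamma,h_i\rangle/\sqrt2)$, which is at most
$\E\exp(\frac14\sum_i\langle\gamma,h_i\rangle^2)$. Jensen's inequality with weights
$|h_i|^2$ bounds this by $\E e^{\gamma_1^2/4}=\sqrt2$.
\end{proof}

\subsection{Chaining along filters}

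We use the following facts about the mutual information $I(\cdot\,;\cdot)$. It obeys the
data processing inequality. One has $I(\eps;Y,Y')\le I(\eps;Y)+I(\eps;Y')$ if $Y$ and $Y'$
are conditionally independent given $\eps$, and always $I(\eps;Y)\le N\log2$. Finally, the
Donsker--Varadhan inequality states that, for $\phi\ge0$,
\begin{equation}\label{eq:DV}
 \E\,\phi(Y,Y')\le I(Y;Y')+\log\int e^{\phi}\,d\big(\Lc(Y)\otimes\Lc(Y')\big).
\end{equation}

\begin{lemma}\label{lem:area}
Let $\zeta$ map $S$ into a Euclidean space, and let $\gamma$ be a standard Gaussian vector
in that space, independent of $\eps$. Then $I(a):=I(\eps;a\zeta(\eps)+\gamma)$ is
nondecreasing in $a\ge0$, and $\eps$ can be coupled with a standard Gaussian vector
$\gamma'$ so that
\[
 \int_0^\infty\frac{I(a)}{a^2}\,da\le2\,\E\langle\gamma',\zeta(\eps)\rangle .
\]
\end{lemma}

\begin{proof}
Let $\mathsf m(a)$ be the least mean square error in estimating $\zeta(\eps)$ from
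$a\zeta(\eps)+\gamma$. The formula of Guo, Shamai and Verd\'u \cite{GSV} reads
$I'(a)=a\,\mathsf m(a)$. So $I$ is nondecreasing, and by Fubini's theorem the integral in
the statement equals $\int_0^\infty\mathsf m(a)\,da$.

Given $c:S\to\R$, put
\[
 \Psi(a):=\max_{s\in S}\Big\{\langle\gamma,\zeta(s)\rangle-c(s)-\frac a2|\zeta(s)-\zeta(\eps)|^2\Big\},
\]
and let $s_a$ be the first maximizer in a fixed ordering of $S$. Expanding the square shows
that $s_a$ is a function of $a\zeta(\eps)+\gamma$. Hence
$\mathsf m(a)\le\E|\zeta(s_a)-\zeta(\eps)|^2$. The function $\Psi$ is piecewise affine, with
$\Psi'(a)=-\frac12|\zeta(s_a)-\zeta(\eps)|^2$ for almost every $a$. Taking $s=\eps$ gives
$\Psi(a)\ge\langle\gamma,\zeta(\eps)\rangle-c(\eps)$. Since
$\E\langle\gamma,\zeta(\eps)\rangle=0$, we obtain
\[
 \frac12\int_0^\infty\mathsf m(a)\,da\le
 \E\max_{s\in S}\big\{\langle\gamma,\zeta(s)\rangle-c(s)\big\}+\E\,c(\eps).
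\]
By Kantorovich duality \cite[Theorem 5.10]{Villani}, the infimum of the right-hand side over
$c$ is the maximum of $\E\langle\gamma',\zeta(\eps)\rangle$ over all couplings.
\end{proof}

We now set up the key estimate. Let $(\Omega,\F=(\Fc_t)_{t\le T},\P)$ be a filtered
probability space and $K$ a separable Hilbert space. We take the product of $\Omega$ with a
space carrying $\eps$ and independent cylindrical Brownian motions $\beta^0,\beta^1,\dots$ on
$K$. Let $\overline\F$ be the filtration generated by $\F$, by the $\beta^r$, and by $\eps$,
which is known at time $0$. We write $\E_\om$ for the expectation with $\om\in\Omega$ fixed. Put
\[
 \Jc:=\{1,\dots,N\}\times\{-1,1\},\qquad \K:=L^2([0,T],K)^{\Jc},\qquad
 \|F\|_\K^2:=\frac1N\sum_{j\in\Jc}|F^j|_2^2 .
\]
A \emph{random seminorm} on $\K$ is a continuous seminorm that depends measurably on a
finite-dimensional random vector, with which we identify it. We call a random seminorm $\Sc$
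\emph{subgaussian} if
\[
 \E\exp\big(\Sc(h)^2/\|h\|_\K^2\big)\le2\qquad\text{for every deterministic }h\in\K,
\]
with the convention $0/0=0$.

\begin{proposition}\label{prop:chain}
For $s\in S$ and $j\in\Jc$, let $\theta^j(s)$ be an $\F$-stopping time, and let $F^j(s)$ be an
$\F$-progressive $K$-valued process bounded by $M$. Set
\[
 \zeta_t(s):=\frac1N\sum_{j\in\Jc}\1_{\{t<\theta^j(s)\}}F^j_t(s),\qquad
 F:=F(\eps),\qquad \zeta:=\zeta(\eps).
\]
Suppose that for every bounded $\overline\F$-progressive $K$-valued process $\zeta'$ there is a
$\K$-valued measurable function $F'$ of $(\om,\zeta')$ such that
\begin{equation}\label{eq:contr}
 \big(\E\|F-F'\|_\K^2\big)^{1/2}\le\delta\Big(\big(\E|\zeta-\zeta'|_2^2\big)^{1/2}+N^{-1/2}\Big),
 \qquad\delta:=\frac1{2000}.
\end{equation}
Then there is a random variable $\Lambda$ on $\Omega$, with $\E\Lambda$ bounded in terms of $M$
and $T$ only, such that for almost every $\om$,
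\begin{equation}\label{eq:chain}
 \E_\om\,\Sc(F)\le\Lambda(\om)
\end{equation}
for every subgaussian random seminorm $\Sc$ and every coupling of $\Sc$ with $\eps$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the filters.} Choose the integer $R$ with $N\le2^R<2N$. For $0\le r\le R$ and
$a=2^r$, consider the observation $dY^r_t=a\zeta_t\,dt+d\beta^r_t$, and define
\[
 Q_t(s):=\exp\bigg(a\int_0^t\langle\zeta(s),dY^r\rangle-\frac{a^2}2\int_0^t|\zeta(s)|^2dt'\bigg),
 \qquad \zeta^r_t:=\frac{\sum_sQ_t(s)\zeta_t(s)}{\sum_sQ_t(s)} .
\]
The process $\zeta^r$ is $\overline\F$-progressive, bounded by $2M$, and a function of
$(\om,Y^r)$. The average $\overline Q:=2^{-N}\sum_sQ(s)$ solves
$d\overline Q=a\overline Q\langle\zeta^r,dY^r\rangle$. Hence
\[
 \log\frac{Q_T(\eps)}{\overline Q_T}
 =a\int_0^T\langle\zeta-\zeta^r,d\beta^r\rangle+\frac{a^2}2|\zeta-\zeta^r|_2^2 .
\]
Fix $\om$. Let $E_\om\subset L^2([0,T],K)$ be the span of the functions $\zeta(s)$, $s\in S$,
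and let $I_\om$ be the function of Lemma \ref{lem:area} for the map $s\mapsto\zeta(s)\in E_\om$.
By the Cameron--Martin formula, $Q_T(s)$ is the likelihood of $Y^r$ given $\eps=s$. It depends
only on the projection of the observation onto $E_\om$. Taking expectations above, we get
Duncan's identity \cite{Duncan}:
\begin{equation}\label{eq:duncan}
 I(\eps;Y^r)=I_\om(2^r)=\tfrac12\,4^r\,\E_\om|\zeta-\zeta^r|_2^2 .
\end{equation}
Put $e_r^2:=\E|\zeta-\zeta^r|_2^2$ and $\Ec:=\sum_{r=0}^R2^re_r^2<\infty$.

\smallskip
\noindent\textbf{Step 2: the chain.} Let $F^{(r)}$ be associated with $\zeta^r$ by the
hypothesis. Then $F=\sum_{r=0}^{R+1}\Delta_r$, where
\[
 \Delta_0:=F^{(0)},\qquad\Delta_r:=F^{(r)}-F^{(r-1)}\ \ (1\le r\le R),\qquad
 \Delta_{R+1}:=F-F^{(R)} .
\]
Fix $\om$ and a coupling of $\Sc$ with $\eps$, and take the $\beta^r$ independent of
$(\Sc,\eps)$. Then $\Sc$ and $\Delta_r$ are conditionally independent given $\eps$. Moreover
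$\Delta_0$ is a function of $Y^0$, and $\Delta_r$ is a function of $(Y^{r-1},Y^r)$ for
$1\le r\le R$. So $I(\Sc;\Delta_r)\le I(\eps;\Delta_r)\le i_r$, where
\[
 i_0:=I_\om(1),\qquad i_r:=I_\om(2^{r-1})+I_\om(2^r)\ \ (1\le r\le R),\qquad i_{R+1}:=N\log2 .
\]
By \eqref{eq:DV}, $\E_\om[\Sc(\Delta_r)^2/\|\Delta_r\|_\K^2]\le i_r+\log2$. The triangle and
Cauchy--Schwarz inequalities now give \eqref{eq:chain} with
\[
 \Lambda:=\sum_{r=0}^{R+1}\big(\E_\om\|\Delta_r\|_\K^2\big)^{1/2}(1+i_r)^{1/2}.
\]

\noindent\textbf{Step 3: the errors bound the chain.} Let $\bar e_r:=e_r+N^{-1/2}+2^{-r}$ and
$\Dc:=\sum_{r=0}^R2^r\bar e_r^2$, so that $\Dc\le3\Ec+18$. By the Cauchy--Schwarz inequality,
\[
 \E\Lambda\le\sum_{r=0}^{R+1}\big(\E\|\Delta_r\|_\K^2\big)^{1/2}(1+\E i_r)^{1/2}.
\]
We estimate the terms by \eqref{eq:contr} and \eqref{eq:duncan}. Since
$\|F\|_\K\le M\sqrt{2T}$ and $e_0\le4M\sqrt T$, the term $r=0$ is at most a constant $C_{M,T}$.
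For $1\le r\le R$,
\[
 (1+\E i_r)^{1/2}\le1+2^re_r+2^{r-1}e_{r-1}\le2^r(\bar e_r+\bar e_{r-1}),
\]
so these terms add up to at most
$\delta\sum_{r=1}^R2^r(\bar e_r+\bar e_{r-1})^2\le6\delta\Dc$. The last term is at most
$\delta\bar e_R\sqrt{2N}\le2\delta N\bar e_R^2\le2\delta\Dc$. After enlarging $C_{M,T}$, we have
\begin{equation}\label{eq:up}
 \E\Lambda\le C_{M,T}+24\,\delta\,\Ec .
\end{equation}

\noindent\textbf{Step 4: the chain bounds the errors.} Fix $\om$, and let $\gamma'$ be the
standard Gaussian vector in $E_\om$ that Lemma \ref{lem:area} couples with $\eps$. Consider the
random seminorm
\[
 \Sc_0(h):=\frac1{4N}\sum_{j\in\Jc}\sup_{\theta\le T}\big|\langle\gamma',\1_{[0,\theta)}h^j\rangle\big|,
 \qquad h\in\K .
\]
We check that it is subgaussian. By the Cauchy--Schwarz inequality, $\Sc_0(h)^2/\|h\|_\K^2$ is at
most a convex combination of the variables
$\sup_\theta\langle\gamma',\1_{[0,\theta)}h^j\rangle^2/(8|h^j|_2^2)$. To bound their exponential
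moments, realize $\gamma'$ as the projection onto $E_\om$ of a white noise $d\beta$. Then
$\langle\gamma',\1_{[0,\theta)}h^j\rangle$ is the conditional expectation of
$\int_0^\theta\langle h^j,d\beta\rangle$ given $\gamma'$. Let $w^*$ be the maximal absolute value
of a standard Brownian motion on $[0,1]$, so that $\P(w^*>x)\le2e^{-x^2/2}$. Jensen's inequality
and a time change give
\[
 \E\exp\big(\Sc_0(h)^2/\|h\|_\K^2\big)\le\E e^{(w^*)^2/8}\le5/3 .
\]
By the definition of $\zeta$, we have $\langle\gamma',\zeta\rangle\le4\Sc_0(F)$. So Lemma
\ref{lem:area} and \eqref{eq:chain} yield $\int_0^\infty I_\om(a)a^{-2}da\le8\Lambda(\om)$. By
\eqref{eq:duncan} and the monotonicity of $I_\om$,
\[
 \Ec=2\,\E\sum_{r=0}^R2^{-r}I_\om(2^r)\le4\,\E\int_0^\infty\frac{I_\om(a)}{a^2}\,da\le32\,\E\Lambda .
\]
We insert this in \eqref{eq:up}. Since $768\,\delta\le1/2$, we conclude that
$\E\Lambda\le2C_{M,T}$.
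\end{proof}

\subsection{The ghost population}\label{subsec:ghost}

Fix a strategy with values in a grid $0=t_0<\dots<t_{l_*}=T$, and regard it as a Borel function of
the initial states and the noises. Let $\Omega$ carry $B$ and independent pairs $D^j=(X^j_0,W^j)$,
$j\in\Jc\cup\{0\}$. Each pair consists of an initial state and an independent Brownian motion, with
$\Lc(X_0^{(i,\pm1)})=\nu_i$ and $\Lc(X^0_0)=\nu$. Let $\F$ be the augmented filtration that they
generate.

Given $s\in S$, we call the indices $(i,s_i)$ \emph{real} and the indices $(i,-s_i)$
\emph{ghosts}. Run the $N$-player system, with the given strategy, on $B$ and the real pairs. Let
$\mu^N(s)$ be its empirical measure. Let $\theta^j(s)$ be the stopping time of $j$ if $j$ is real,
and set $\theta^j(s):=0$ if $j$ is a ghost. For \emph{every} $j\in\Jc\cup\{0\}$, let $X^j(s)$ start
at $X^j_0$ and be driven by $W^j$ in the field
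\[
 Z^j(s):=z\big(X^j(s),\mu^N(s)\big).
\]
For real $j$ this is the state of the player. The ghosts and the test particle $0$ feel the field
but do not contribute to it. We omit the argument $s$ when $s=\eps$.

\begin{proposition}\label{prop:ghost}
Let $(\upsilon^j)_{j\in\Jc}$ be further independent uniform variables on $[0,1]$. The ghosts can be
given stopping times $\tau^j$, for the filtration generated by $\eps$, $(\upsilon^j)$, $B$ and
$(D^j)_{j\in\Jc}$, such that
$\widetilde\mu^N:=\frac1N\sum_{j\ \mathrm{ghost}}\delta_{(X^j,\tau^j)}$ satisfies
\begin{equation}\label{eq:ghost}
 \E\sup_{t\le T}\big|m_t(\mu^N)-m_t(\widetilde\mu^N)\big|
 +\E\big|z(X^0,\mu^N)-z(X^0,\widetilde\mu^N)\big|_2\le\frac C{\sqrt N}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the survival weights.} Fix $\om$ and a sign $\varsigma\in\{-1,1\}$. Start from the
bijection $\xi^\varsigma_{-1}(s):=\varsigma s$. Its $i$-th entry is $1$ if $(i,\varsigma)$ is real,
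and $-1$ if it is a ghost. For $l=0,\dots,l_*-1$, apply Lemma \ref{lem:match} to
$\xi^\varsigma_{l-1}$ and
\[
 p_i(s):=\1_{\{\theta^{(i,\varsigma)}(s)>t_l\}},
\]
and set $\xi^\varsigma_l:=p-q$. The supports of $p$ and $q$ are disjoint, so
$(\xi^\varsigma_l)^+=p$ and the recursion can continue. Only finitely many pairs $(\xi,p)$ can
occur, and we fix in advance a choice of $q$ for each of them. Then $\xi_l^\varsigma$ is a function
of $B$ and $(D^j)_{j\in\Jc}$ up to time $t_l$.

For $j=(i,\varsigma)$ and $t\in[t_l,t_{l+1})$, let $\xi^j_t$ be the $i$-th entry of
$\xi^\varsigma_l(\eps)$. If $j$ is real, then $\xi^j_t=\1_{\{t<\theta^j\}}$. If $j$ is a ghost, then
$\xi^j_t=-q^j_t$, where $q^j$ is adapted, right-continuous, nonincreasing and $[0,1]$-valued. We put
$q^j_T:=0$ and
\[
 \tau^j:=\inf\{t\ge0:\ q^j_t\le\upsilon^j\}.
\]
Given $(\om,\eps)$, the indicators $\1_{\{t<\tau^j\}}$ are independent, with means $q^j_t$.

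For each fixed $\om$, the random seminorm
\[
 \Sc_1(h):=\sqrt{\frac N8}\ \bigg|\frac1N\sum_{j\in\Jc}\xi^jh^j\bigg|_2
\]
is subgaussian, whatever the Hilbert space $K$. Indeed, $\Sc_1(h)^2/\|h\|_\K^2$ is at most an
average over $(\varsigma,t)$ of the ratios
$|\sum_i\xi^{(i,\varsigma)}_th^{(i,\varsigma)}_t|^2/(4\sum_i|h_t^{(i,\varsigma)}|^2)$. So Jensen's
inequality and Lemma \ref{lem:subg} apply.

\smallskip
\noindent\textbf{Step 2: the field as an average over the active players.} Let $\Sigma_c$ denote the
columns of $(\sigma,\sigma_0)$. Define $G:[0,T]\times\Cc^n\times H\to H^{1+\ell}$ by
\[
 G(t,x,z):=\Big(\partial_t\Phi+D\Phi\,b+\frac12\sum_cD^2\Phi[\Sigma_c,\Sigma_c],\ D\Phi\,\sigma_0\Big),
\]
where the derivatives of $\Phi$ are taken at $(t,x_t)$ and the coefficients at $(t,x,z)$. The map $G$
is bounded by $C$, and is $C$-Lipschitz for $\|x\|_t+|z|$. Let $\overline B_t:=(t,B_t)$ and
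$\bar m:=\int\Phi(0,x)\nu(dx)$. It\^o's formula gives
\begin{equation}\label{eq:ito}
 m_t(\mu^N)=\bar m+\int_0^tv\,d\overline B+\rho_t,\qquad
 v_t:=\frac1N\sum_{j\in\Jc}\1_{\{t<\theta^j\}}G(t,X^j,Z^j_t),
\end{equation}
where
\[
 \rho_t:=\frac1N\sum_{j\ \mathrm{real}}\Big(\Phi(0,X^j_0)
 +\int_0^{t\wedge\theta^j}D\Phi\,\sigma\,dW^j\Big)-\bar m .
\]
The initial states are independent and the stochastic integrals are orthogonal, so
$\E\sup_t|\rho_t|^2\le C/N$. Moreover, for $j'\in\Jc\cup\{0\}$,
\[
 Z^{j'}_t=m_t(\mu^N)+u^{j'}_t,\qquad
 u^{j'}_t:=\frac1N\sum_{j\in\Jc}\1_{\{t<\theta^j\}}k(t,X^{j'},X^j).
\]
For a family $u$ indexed by $\Jc\cup\{0\}$, write $|u|_*^2:=|u^0|^2+\frac1N\sum_{j\in\Jc}|u^j|^2$. Let
$\kappa\ge1$, and take
\[
 K:=H^{\Jc\cup\{0\}}\times H^{1+\ell},\qquad|(u,v)|^2_K:=|u|_*^2+\kappa^{-1}|v|^2 .
\]
For each value of $s$, define
\begin{equation}\label{eq:F}
 F^j_t:=e^{-\kappa t}\Big(\big(k(t,X^{j'},X^j)\big)_{j'\in\Jc\cup\{0\}},\ G(t,X^j,Z^j_t)\Big),
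 \qquad j\in\Jc .
\end{equation}
Then $|F^j_t|_K\le C$, and the process $\zeta$ of Proposition \ref{prop:chain} is
$\zeta_t=e^{-\kappa t}(u_t,v_t)$.

\smallskip
\noindent\textbf{Step 3: verification of \eqref{eq:contr}.} Let $\zeta'_t=e^{-\kappa t}(u'_t,v'_t)$ be
bounded and $\overline\F$-progressive. For $j\in\Jc\cup\{0\}$, let $X'^j$ start at $X^j_0$ and be
driven by $W^j$ in the field
\[
 Z'^j_t:=\bar m+\int_0^tv'\,d\overline B+u'^j_t .
\]
Define $F'$ by \eqref{eq:F} with $(X',Z')$ in place of $(X,Z)$. It is a function of $(\om,\zeta')$
alone.

Let $\phi(t):=\E|Z_t-Z'_t|_*^2$. The standard $L^2$ estimate for \eqref{eq:sde}, and \eqref{eq:ito},
give
\begin{gather*}
 \E\big|\big(\|X^j-X'^j\|_t\big)_j\big|_*^2\le C\int_0^t\phi\,dt',\\
 \phi(t)\le C\Big(\E|u_t-u'_t|_*^2+\int_0^t\E|v-v'|^2dt'+\frac1N\Big),
\end{gather*}
with $C$ independent of $\kappa$. For $y\ge0$ one has
$\int_0^Te^{-2\kappa t}\int_0^ty\,dt'\,dt\le\frac1{2\kappa}\int_0^Te^{-2\kappa t}y_t\,dt$. Using this
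twice, together with the Lipschitz bounds on $k$ and $G$, we get
\begin{align*}
 \E\|F-F'\|_\K^2&\le C\int_0^Te^{-2\kappa t}\Big(\int_0^t\phi\,dt'+\frac{\phi(t)}\kappa\Big)dt\\
 &\le\frac C\kappa\int_0^Te^{-2\kappa t}\phi(t)\,dt
 \le\frac C\kappa\Big(\E|\zeta-\zeta'|_2^2+\frac1N\Big).
\end{align*}
So \eqref{eq:contr} holds for some $\kappa$ that depends only on $L$ and $T$. We fix this $\kappa$.

\smallskip
\noindent\textbf{Step 4: conclusion.} Proposition \ref{prop:chain}, applied to $\Sc_1$, gives
$\E|\frac1N\sum_j\xi^jF^j|_2\le C/\sqrt N$. By conditional independence, replacing $q^j_t$ by
$\1_{\{t<\tau^j\}}$ adds at most $C/\sqrt N$. Hence
\begin{equation}\label{eq:disc}
 \E\bigg|\frac1N\sum_{j\ \mathrm{real}}\1_{[0,\theta^j)}F^j
 -\frac1N\sum_{j\ \mathrm{ghost}}\1_{[0,\tau^j)}F^j\bigg|_2\le\frac C{\sqrt N}.
\end{equation}
The decomposition \eqref{eq:ito} also holds for $\widetilde\mu^N$, with
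$\widetilde v_t:=\frac1N\sum_{j\ \mathrm{ghost}}\1_{\{t<\tau^j\}}G(t,X^j,Z^j_t)$ and the same bound on
the remainder. The last component of \eqref{eq:disc} says that $\E|v-\widetilde v|_2\le C/\sqrt N$.
The BDG inequality in $L^1$ then bounds the first term of \eqref{eq:ghost}. The bound on the second
term follows from this and from the component $j'=0$ of \eqref{eq:disc}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Proof of (i).} By Lemma \ref{lem:grid} with $h\le1/N$, we may assume that $\taub$ takes values
in a grid. We use the construction of Section \ref{subsec:ghost}. The real pairs
$U^0:=(D^{(i,\eps_i)})_{i\le N}$, the ghost pairs $(D^{(i,-\eps_i)})_{i\le N}$, and $\eps$, $B$, $D^0$
are independent. The real players form a copy of the given $N$-player system.

Let $\iota$ be an independent uniform index in $\{1,\dots,N\}$. Take the ghost
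$j_*:=(\iota,-\eps_\iota)$ as the representative player:
\[
 (X_0,W):=D^{j_*},\qquad\tau:=\tau^{j_*},\qquad X':=X^{j_*}.
\]
Let $U$ consist of $\iota$, $\eps$, $(\upsilon^j)$ and the pairs of the other ghosts. Then
$\Lc(X_0)=\nu$, and $B$, $U^0$, $W$, $(X_0,U)$ are independent. All the pairs $D^j$, $j\in\Jc$, can be
recovered up to time $t$ from $(U^0,U,X_0,W_{\cdot\wedge t})$. So $\tau$ is a randomized rule. Let $X$
be its state and $\mu$ its conditional law, and put $\Gc:=\sigma(B,U^0)$.

The measure $\widetilde\mu^N$ does not involve $D^0$, so
\[
 \mu':=\Lc(X',\tau\,|\,\Gc)=\E[\widetilde\mu^N|\,\Gc]=\E[\widetilde\mu^N|\,\Gc\vee\sigma(D^0)].
\]
Both $\mu^N$ and $X^0$ are measurable for $\Gc\vee\sigma(D^0)$, and $m_t$ and $z_t(x,\cdot)$ are linear
in the measure. By Jensen's inequality, \eqref{eq:ghost} remains true with $\mu'$ in place of
$\widetilde\mu^N$.

The processes $X'$ and $X^0$ solve the same equation, with field $x\mapsto z(x,\mu^N)$. Their inputs
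$D^{j_*}$ and $D^0$ have the same law and are independent of $\Gc$. By strong uniqueness, $(X',B,U^0)$
and $(X^0,B,U^0)$ have the same law. Therefore
\[
 \E\sup_t|m_t(\mu^N)-m_t(\mu')|+\E|\eta|_2\le\frac C{\sqrt N},\qquad
 \eta_t:=|z_t(X',\mu^N)-z_t(X',\mu')|.
\]
Now $X'$ is driven by $W$ in the field $z(X',\mu^N)$, and $X$ is driven by $W$ in the field $z(X,\mu)$.
By \eqref{eq:lip}, Lemma \ref{lem:stab} applies with this $\eta$, and gives
$\E\|X-X'\|_T\le C/\sqrt N$. By \eqref{eq:lip} again, $\E|m_t(\mu)-m_t(\mu')|\le C/\sqrt N$. This proves
\eqref{eq:main}.

\smallskip
\noindent\textbf{Proof of (ii).} Write the state of the strong rule as $\Xi(X_0,W,B)$, and set
$\overline X^i:=\Xi(X^i_0,W^i,B)$. Since $\nu_i\le N\nu$, the $\tau^i$ are well-defined stopping times,
and $\overline X^i$ is driven by $W^i$ in the field $z(\overline X^i,\mu)$. Given $B$, the pairs
$(\overline X^i,\tau^i)$ are independent, and the average of their laws is $\mu$. Let $\overline\mu^N$ be
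their empirical measure. Conditioning on $B$ and on the $i$-th pair, we find
\[
 \E\big|z_t(\overline X^i,\overline\mu^N)-z_t(\overline X^i,\mu)\big|^2
 +\E\big|m_t(\overline\mu^N)-m_t(\mu)\big|^2\le\frac CN .
\]
Lemma \ref{lem:stab}, applied to $X^\iota$ and $\overline X^\iota$, gives
$\frac1N\sum_i\E\|X^i-\overline X^i\|_T\le C/\sqrt N$. Then \eqref{eq:main} follows from \eqref{eq:lip}.

\smallskip
\noindent\textbf{Proof of (iii).} Part (i) and Lemma \ref{lem:pure} give $V^N_S\le V_S(\nu)+C/\sqrt N$.
Part (ii) gives $V_S(\nu)\le V^N_S+C/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $T=2$, $n=d=1$, $X=W$, $k=0$, $f=0$ and $\Phi(t,x)=(e^{t/2}\sin x,\,t)$. Let $g$ be smooth and
compactly supported, with $g(z)=z_1z_2$ on $[-3,3]^2$. Conditionally on $B$, the process
$e^{t/2}\sin W_t$ is a bounded martingale. So the first coordinate of $m_T(\mu)$ vanishes for every rule,
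and $V_S=0$.

In the $N$-player problem, let $M_t:=\frac1N\sum_ie^{t/2}\sin W^i_t$, and stop every player at
$\tau:=1+\1_{\{M_1>0\}}$. The reward is
\[
 \E[\tau M_\tau]=\E[\tau M_1]=\tfrac12\E|M_1| .
\]
By H\"older's inequality, $\E|M_1|\ge(\E M_1^2)^{3/2}/(\E M_1^4)^{1/2}\ge c/\sqrt N$.

For the second statement, take $b,\sigma,\sigma_0,k,f$ equal to zero, $\Phi(t,x)=\sin x$, $g(z)=-|z|$, and
$\nu_i$ uniform on $\{-\pi/2,\pi/2\}$. Then $V_S=0$ and $V^N_S=-\E|\frac1N\sum_i\eps_i|\le-c/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:control}]
Each player will receive a random address and a random bit, and the planner will be paid for making the
outputs of the players agree. Among $N$ players the addresses are distinct, and agreement is possible. In
the continuum every address carries both bits, and agreement fails with probability bounded below.

\smallskip
\noindent\textbf{Step 1: construction of $\psi$.} We identify $\R^2$ with $\mathbb C$. Let $q\ge3$ be prime,
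$h:=1/(2q)$, $O_q:=(\frac1{q+1},\frac1q)$ and $t_l:=1+2(l-1)h$. Let $\mathsf N$ be the standard normal
distribution function. For paths $(W,B,A)$, define
\begin{gather*}
 w_l:=W_{(l+1)h}-W_{lh},\qquad x_l:=\1_{\{w_l>0\}}\qquad(0\le l\le q),\\
 u_l:=\frac qh\,(A_{t_l+h}-A_{t_l}),\qquad
 v_l:=q\,\mathsf N\Big(\frac{B_{t_l+2h}-B_{t_l+h}}{\sqrt h}\Big),\qquad r_l:=\lfloor v_l\rfloor
 \qquad(1\le l\le q).
\end{gather*}
The address is $x:=(x_1,\dots,x_q)$ and the bit is $x_0$. In the field $\mathbb Z/q\mathbb Z$, set
\[
 c_0:=x_0,\qquad c_l:=c_{l-1}+\lfloor u_l\rfloor(r_l-x_l).
\]
We introduce the cutoffs
\[
 \chi_1:=1\wedge\min_l|w_l|,\qquad
 \chi_2:=\frac{\dist(B_1,O_q^c)}{q^2}\min_l\dist(v_l,\mathbb Z),\qquad
 \chi_3:=\frac1{q^2}\min_l\dist(u_l,\mathbb Z).
\]
They are bounded by $1$ and Lipschitz, uniformly in $q$. Put
$\psi:=\chi_1\chi_2\chi_3\,e^{2\pi\mathrm ic_q/q}$ if $B_1\in O_q$ for a prime $q\ge3$, and $\psi:=0$
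otherwise.

The modulus $|\psi|$ is the supremum over $q$ of the products $\chi_1\chi_2\chi_3$, so it is Lipschitz. The
phase of $\psi$ is locally constant where $\psi\ne0$. Along a segment between two paths, either the phase is
constant or $\psi$ vanishes somewhere. In both cases the increment of $\psi$ obeys the Lipschitz bound of
$|\psi|$. So $\psi$ is bounded and Lipschitz.

Fix $q$, and write $\varrho:=\chi_2/(2q^2)$ and $p:=\E\chi_1$. A union bound over $l$ gives $p\ge cq^{-3/2}$.

\smallskip
\noindent\textbf{Step 2: the mean field problem.} Let $\alpha$ be any control. Apply it also to
$\overline W_t:=W_t-2W_{t\wedge h}$, with the same $B$, and mark the resulting quantities with a bar. This
changes the bit, but neither the address nor $\chi_1$. Hence $c_0\ne\bar c_0$, and
\[
 c_l-\bar c_l=c_{l-1}-\bar c_{l-1}+(\lfloor u_l\rfloor-\lfloor\bar u_l\rfloor)(r_l-x_l).
\]
If $c_{l-1}\ne\bar c_{l-1}$, at most one value of $r_l$ gives $c_l=\bar c_l$. The variable $v_l$ is uniform on
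$(0,q)$ and independent of the past at time $t_l+h$. Its integer and fractional parts are independent. So,
conditionally on the past at time $1$, the event
\[
 \mathcal A:=\{c_q\ne\bar c_q\}\cap\Big\{\min_l\dist(v_l,\mathbb Z)\ge\frac1{2q}\Big\}
\]
has probability at least $(1-1/q)^{2q}\ge1/16$.

For distinct $q$-th roots of unity $e,e'$ and $\lambda,\lambda'\in[0,1]$, convexity gives
$\frac12|\lambda e+\lambda'e'|\le\cos(\pi/q)\le1-q^{-2}$. Since $\chi_3\le1/(2q^2)$, it follows that on
$\{B_1\in O_q\}$,
\[
 \big|\E[\psi|B]\big|=\Big|\E\Big[\frac{\psi+\bar\psi}2\Big|B\Big]\Big|
 \le\varrho\,\big(p-q^{-2}\E[\chi_1\1_{\mathcal A}|B]\big),
\]
where $\bar\psi:=\psi(\overline W,B,\overline A)$. On $\mathcal A$ we have
$\varrho\ge q^{-5}\dist(B_1,O_q^c)/4$, and $\E\dist(B_1,O_q^c)^2\ge cq^{-6}$. Therefore
\begin{equation}\label{eq:sound}
 \E\Big[\big|\E[\psi|B]\big|^2\1_{\{B_1\in O_q\}}\Big]
 \le p^2\E\varrho^2-pq^{-2}\E[\varrho^2\chi_1\1_{\mathcal A}]\le p^2\E\varrho^2-cq^{-21}.
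\end{equation}

\noindent\textbf{Step 3: the $N$-player problem.} Up to time $1$, and afterwards if $B_1\notin O_q$, let
player $i$ apply $\alpha$ to $(W^i,B)$. By Jensen's inequality given $B$, the expected reward on
$\{B_1\notin O_q\}$ is at least that of $\alpha$ in the mean field problem.

Suppose now that $B_1\in O_q$. Outside an event of probability at most $N^22^{-q}$, the addresses
$x^1,\dots,x^N$ are distinct. At time $1$ the planner then chooses a polynomial $P$ over
$\mathbb Z/q\mathbb Z$, affine in each of its $q$ variables, such that $P(x^i)=x^i_0$ for all $i$. At time
$t_l$, the value
\[
 a^i_l:=\partial_lP(r_1,\dots,r_{l-1},x^i_l,\dots,x^i_q)\in\{0,\dots,q-1\}
\]
is known, and player $i$ arranges that $u^i_l=a^i_l+\frac12$. By induction,
$c^i_l=P(r_1,\dots,r_l,x^i_{l+1},\dots,x^i_q)$. So $c^i_q=P(r_1,\dots,r_q)$ is the same for all players, and
each has $\chi_3=1/(2q^2)$. The reward is $\varrho^2(\frac1N\sum_i\chi_1(W^i))^2$. Thus the expected reward on
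$\{B_1\in O_q\}$ is at least $p^2\E\varrho^2-N^22^{-q}$.

We compare this with \eqref{eq:sound} and take the supremum over $\alpha$, which gives
\[
 V^N_{\rm c}-V_{\rm c}\ge cq^{-21}-N^22^{-q}.
\]
By Bertrand's postulate there is a prime $q$ between $3\log_2N$ and $6\log_2N+2$. For this $q$ the last term
is at most $1/N$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AFKK} N.~Alon, W.~Fernandez de la Vega, R.~Kannan and M.~Karpinski. Random sampling and
approximation of MAX-CSPs. \emph{J. Comput. System Sci.} 67, 2003.

\bibitem{AAV} A.~Asadi, E.~Abbe and S.~Verd\'u. Chaining mutual information and tightening
generalization bounds. \emph{Advances in Neural Information Processing Systems} 31, 2018.

\bibitem{BEH} E.~Bayraktar, I.~Ekren and X.~He. Mean-field optimal stopping with endogenous quantile
cutoffs. arXiv:2609.03277, 2026.

\bibitem{BK} I.~Bender and R.~Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.

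\bibitem{BT} B.~Bouchard and X.~Tan. Limit theory for mean-field control problems with common noise
adapted controls. arXiv:2509.14734, 2025.

\bibitem{CDJS} P.~Cardaliaguet, S.~Daudin, J.~Jackson and P.~E.~Souganidis. An algebraic convergence
rate for the optimal control of McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 61, 2023.

\bibitem{CJS} P.~Cardaliaguet, J.~Jackson and P.~E.~Souganidis. Mean field control with stopping.
arXiv:2603.21204, 2026.

\bibitem{CDJM} A.~Cecchin, S.~Daudin, J.~Jackson and M.~Martini. Quantitative convergence for mean field
control with common noise and degenerate idiosyncratic noise. arXiv:2409.14053, 2024.

\bibitem{CTY} G.~Cormode, J.~Thaler and K.~Yi. Verifying computations with streaming interactive proofs.
\emph{Proc. VLDB Endow.} 5, 2011.

\bibitem{DDJ} S.~Daudin, F.~Delarue and J.~Jackson. On the optimal rate for the convergence problem in
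mean field control. \emph{J. Funct. Anal.} 287, 2024.

\bibitem{DPT} M.~F.~Djete, D.~Possama\"i and X.~Tan. McKean--Vlasov optimal control: limit theory and
equivalence between different formulations. \emph{Math. Oper. Res.} 47, 2022.

\bibitem{Duncan} T.~E.~Duncan. On the calculation of mutual information. \emph{SIAM J. Appl. Math.} 19, 1970.

\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in
Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.

\bibitem{He} X.~He. On the limit theory of mean field optimal stopping with non-Markov dynamics and
common noise. arXiv:2310.00407, 2023.

\bibitem{Lacker} D.~Lacker. Limit theory for controlled McKean--Vlasov dynamics.
\emph{SIAM J. Control Optim.} 55, 2017.

\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Liu} J.~Liu. Simple and sharp generalization bounds via lifting. Preprint, 2025.

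\bibitem{LFKN} C.~Lund, L.~Fortnow, H.~Karloff and N.~Nisan. Algebraic methods for interactive proof
systems. \emph{J. ACM} 39, 1992.

\bibitem{Munoz} S.~Munoz. The optimal rate of convergence in mean field control via recoupled shadow
flows. arXiv:2607.11062, 2026.

\bibitem{PZ} R.~Pathak and N.~Zhivotovskiy. Gaussian width of convex sets via integral decompositions,
projections, and the distribution of intrinsic volumes. arXiv:2603.02714, 2026.

\bibitem{Sznitman} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de
Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464. Springer, 1991.

\bibitem{TTZ1} M.~Talbi, N.~Touzi and J.~Zhang. Dynamic programming equation for the mean field optimal
stopping problem. \emph{SIAM J. Control Optim.} 61, 2023.

\bibitem{TTZ2} M.~Talbi, N.~Touzi and J.~Zhang. Viscosity solutions for obstacle problems on Wasserstein
space. \emph{SIAM J. Control Optim.} 61, 2023.

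\bibitem{TTZ3} M.~Talbi, N.~Touzi and J.~Zhang. From finite population optimal stopping to mean field
optimal stopping. \emph{Ann. Appl. Probab.} 34, 2024.

\bibitem{Villani} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Zadik} I.~Zadik. A Bayesian proof and interpretation of Talagrand's majorizing measure theorem.
arXiv:2605.30321, 2026.

\end{thebibliography}

\end{document}
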